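# Cutoffs for guarded protocols by handover and relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the cutoff theorem of Außerlechner, Jacobs and Khalimov. It covers all eight cutoffs and their tightness, for open systems and any number of observed processes. A pigeonhole argument replaces any group of disjunctive processes by $|B|$ of its members, and a renaming argument restores fairness. The proof also lowers the cutoff for disjunctive deadlock detection without fairness from $2|B|-1$ to $|B|+1$, which is optimal.

## 1. The theorem

### Model

We use the model of [1]. A system of size $n\ge1$ consists of one process $A$ and processes $B_1,\dots,B_n$ with a common template $B$. The two templates have disjoint finite state sets, each with an initial state. Let $b$ be the number of states of $B$.

A transition has a source, an input letter, a guard (a set of states) and a target. It is a *loop* if its source equals its target. One process moves at a time. The environment chooses the input of a process at the start and after each move of that process. A closed template is treated as having one input letter.

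A process *sees* the states of the other processes.

- In a *disjunctive* system, a guard holds if the mover sees some state in it.
- In a *conjunctive* system, a guard holds if the mover sees only states in it. The states outside the guard are *forbidden* by the transition. Initial states are never forbidden. The system is *1-conjunctive* if each transition forbids at most one state.

The *exits* of a process are the transitions matching its current state and input. It is *enabled* if the guard of some exit holds. A *run* is a maximal path from the initial state. In a run, a process

- is *live* if it moves infinitely often, and *stops* otherwise;
- is *dead* if it is disabled from some time on.

A run is *deadlocked* if some process is dead. The deadlock is *global* if the run is finite and *local* otherwise. A run is *unconditionally fair* if every process is live. It is *strongly fair* if every process is live or dead; this includes finite runs, as the deadlock problem of [1] requires. A conjunctive system is *initializing* if, in every run, each live process visits its initial state infinitely often.

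A *property* is $\mathsf E h$ or $\mathsf A h$, where $h$ is an LTL formula without "next" over the states and inputs of $A,B_1,\dots,B_k$, with $k\ge1$. As in [1], the quantifier ranges over infinite runs, or over unconditionally fair runs. *Deadlock detection* asks whether there is a deadlocked run, or a strongly fair one. A number $c$ is a *cutoff* if the answer is the same for all sizes $n\ge c$.

**Theorem.** The following are cutoffs.

| | Disjunctive | Conjunctive |
|---|---|---|
| Properties, no fairness | $b+k+1$ | $k+1$ |
| Properties, unconditional fairness | $2b+k-1$ | $k+1$, if initializing |
| Deadlocks, no fairness | $b+1$ | $\max(2b-2,b+1)$, if 1-conjunctive |
| Deadlocks, strong fairness | $\max(2b-1,b+1)$ | $\max(2b-2,b+1)$, if 1-conjunctive and initializing |

For all $b\ge3$ and $k\ge1$, no entry can be lowered.

### Previous results

Emerson and Kahlon [2] proved cutoffs for closed systems without fairness. These include $b+2$ for global deadlocks of disjunctive systems, under a weaker definition of cutoff.

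The table is the main result of Außerlechner, Jacobs and Khalimov [1]; see also [5]. They state $2b-1$ for both disjunctive deadlock entries and $2b-2$ for both conjunctive ones. Our entries exceed theirs only for $b=1$ (disjunctive) and $b\le2$ (conjunctive), where the stated values are not cutoffs (Section 5).

Their proof has sixteen lemmas, a monotonicity lemma and a bounding lemma for each entry, and is written for $k=1$. It uses five constructions: flooding, flooding with evacuation, fair extension, run sharing and looping.

Later work adapts these constructions to obtain cutoffs that depend on the guards [3] and to treat bounded fairness [4]. The counter abstraction of [6] and the pruning theorem of [7] give uniform treatments of related reachability questions, but not of this table.

### What is new

1. **A simpler proof.** One construction gives all four disjunctive entries. One relay lemma replaces fair extension, run sharing and looping. Evacuation is not needed. Each construction goes directly from size $n$ to any size $m\ge c$, so there are no separate monotonicity lemmas. The only outside fact used is that LTL without "next" is invariant under stuttering.
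2. **The exact value $b+1$** for disjunctive deadlocks without fairness, and also for local deadlocks alone. Both values are left open in the appendix of [1].

Several ingredients are borrowed. Following the first visitor to a state, and keeping two blockers per state, come from [2]. Lemma 1 abstracts the turn-taking in [1]. The procedure in Lemma 2 is a form of Gale–Shapley deferred acceptance [8], suggested by the ships-and-ports exercise in [9]. Most examples in Section 5 adapt those of [1].

## 2. Conventions and the relay lemma

For each entry $c$ and all $n,m\ge c$, we turn a run $x$ of size $n$ into a run $y$ of size $m$ of the required kind.

**Inputs.** Any sequence of moves that respects states and guards can be supplied with inputs: give each process the letter read by its next move. The final input of a process that stops can be chosen freely. So we specify only moves and final inputs. A process retained from $x$ keeps its final input unless we say otherwise.

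For properties, $y$ will be infinite and $A,B_1,\dots,B_k$ will make the same moves in the same order as in $x$. The observed traces are then stutter equivalent. This handles $\mathsf E h$, and hence $\mathsf A h=\neg\mathsf E\neg h$.

**Executions.** An *execution* is an infinite sequence of legal moves and idle steps from the initial state. After erasing idle steps, it is a run exactly when some process is live or all are dead. We extend finite runs by idle steps. Step $t$ leads from time $t$ to time $t+1$, and $x_t(p)$ is the state of $p$ at time $t$.

A state is *recurrent* for $p$ if $p$ occupies it at infinitely many times. It is *busy* if it is recurrent for some live $B$-process of $x$. A time is *late* if, from then on, processes that stop do not move, dead processes are disabled, and every process stays within its recurrent states. All sufficiently large times are late.

**Fair completion.** Every finite prefix extends to a strongly fair run: always move an enabled process that has waited longest. A process that stops eventually has priority over all live processes, so it must be dead.

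**Lemma 1 (relay).** In an execution of either kind of system, suppose a $B$-process $p$ stops in a state $q$ that is recurrent for a live $B$-process $r$. Then the moves of $r$ can be shared between $p$ and $r$ so that both are live and have the recurrent states of $r$. Every other process moves and sees exactly as before.

*Proof.* After the last move of $p$, choose infinitely many times at which $r$ is in $q$. Space them so that between consecutive ones $r$ moves and visits all its recurrent states. At each chosen time both processes are in $q$; exchange their names. ∎

Since $r$ keeps its recurrent states, the lemma can be applied repeatedly.

## 3. Disjunctive systems

Every move has a *witness*: another process, which stays in a state of the guard during the move. While the witness waits, any number of other processes in the source state can make the same move. In particular, we may add a *copy* of a $B$-process, which repeats each of its moves immediately afterwards.

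**Lemma 2 (handover).** Let $x$ be an execution, $T$ a time, and $C$ a set of at least $b$ $B$-processes. There is a set $S\subseteq C$ of size $b$ such that the system without $C\setminus S$ has a finite path from its initial state in which

- the processes outside $C$ make the same moves, in the same order, as in $x$ up to time $T$;
- each $p\in S$ ends in $x_T(p)$.

Moreover, $S$ and $C$ occupy the same set of states at time $T$ of $x$.

*Proof.* Give each $p\in C$ a time $\tau(p)$, initially $0$. Let $S=\{p\in C:\tau(p)\le T\}$, and call $x_{\tau(p)}(p)$ the *post* of $p\in S$.

While $|S|>b$, two members $p\ne p'$ of $S$ have the same post, say with $\tau(p)\le\tau(p')$. Increase $\tau(p)$ by one. This procedure ends with $|S|=b$, and it preserves the following invariant.

> (∗) For every $w\in C$ and $t\le\min(\tau(w),T)$, some $s\in S$ has post $x_t(w)$ and $\tau(s)\ge t$.

Indeed, initially we can take $s=w$. After an increase, $p'$ serves every instance that $p$ served, and $p$ serves the new instance, if there is one.

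Now let each $p\in S$ imitate a first visitor to its post until it arrives there, wait until time $\tau(p)$, and then make its own moves from $x$. Processes outside $C$ make their own moves. All processes that move at a step $t<T$ take the transition of step $t$ of $x$. We execute their moves one after another, so it suffices to find a witness that waits during this step.

Let $w$ be the witness in $x$, and let $q=x_t(w)=x_{t+1}(w)$. If $w\notin C$ or $\tau(w)\le t$, then $w$ itself is waiting in $q$. Otherwise (∗), applied at time $t+1$, gives $s\in S$ with post $q$ and $\tau(s)\ge t+1$. Since $q$ was first visited by time $t$, this process is waiting in $q$.

Finally, if $w\in C\setminus S$, then (∗) at time $T$ gives a member of $S$ that ends in $x_T(w)$. ∎

**Corollary 3.** Let $x$ be a run of size $n\ge k+b$, where $k\ge0$. Let $L$ be a list of its $B$-processes, with repetitions allowed. There is an execution $y$ consisting of $A,B_1,\dots,B_k$, a copy of each entry of $L$, and $b$ further processes called *sitters*, such that:

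- **(a)** $A,B_1,\dots,B_k$ make the same moves in the same order as in $x$, and each copy makes the moves of its original.
- **(b)** The sitters stop. Their final states are exactly the busy states together with the states in which some of $B_{k+1},\dots,B_n$ stop in $x$.
- **(c)** In a state that is not busy, no more sitters stop than processes stop there in $x$.

*Proof.* Add the copies to $x$. For each busy state $q$, also add a process that copies a visitor to $q$ and stops on arrival. Let $C$ consist of these last processes and $B_{k+1},\dots,B_n$. At a late time $T$ of the enlarged execution, $C$ occupies exactly the states in (b), and afterwards it occupies no others.

Apply Lemma 2 and take $S$ as the sitters. After the resulting path, the sitters wait and the processes outside $C$ continue as before. Any witness from $C$ is replaced by a sitter. For (c), a member of $C$ in a non-busy state at time $T$ is a process of $x$ that stops there. ∎

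Each disjunctive entry now follows by choosing a list $L$ of length $m-k-b$.

### Properties without fairness

The list has at least one place. Put a live $B$-process in it, if there is one; otherwise $A$ is live. Fill the list arbitrarily. Then $y$ is an infinite run. ∎

### Properties with unconditional fairness

The list has at least $b-1$ places, and all sitters stop in busy states. Fill any places left unused below with $B_1$.

Suppose $B_1$ has at least two recurrent states. List $B_1$ and, for each busy state not recurrent for $B_1$, a process for which it is recurrent. This takes at most $b-1$ places. Relaying with the copies makes all sitters live.

Otherwise $B_1$ eventually takes only loops at one state $q$. For each busy state other than $q$, list a process for which it is recurrent, and relay as before. A sitter in $q$ eventually sees exactly what $B_1$ sees, so let it repeat the loops of $B_1$. ∎

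### Deadlocks

Take $k=0$. Call a process *lonely* if it stops in a state that is recurrent for no other process. At most $b$ of the $B$-processes are lonely. Since $n\ge b+1$, we can fill $L$ with non-lonely processes, and we always do so.

**Claim.** Let $p$ be dead in $x$, with final state $q$. Then some process of $y$ stops in $q$, and every such process is dead when given the final input of $p$.

*Proof.* Existence follows from (a) and (b). Every state recurrent in $y$ is recurrent in $x$. In $x$, the process $p$ sees each such state infinitely often, except for $q$ when $p$ is lonely. If $p$ is lonely, then by (c) and the choice of $L$, the state $q$ is recurrent for only one process of $y$.

So a process that stops in $q$ in $y$ eventually sees only states that $p$ sees infinitely often in $x$. None of these lies in the guard of a final exit of $p$. ∎

**Without fairness.** Fill the $m-b\ge1$ places with a non-lonely process, live if possible. By the claim, $y$ has a dead process. If $x$ has a live process, so does $y$. If all processes of $x$ are dead, there are no busy states, and the claim makes all processes of $y$ dead. Thus $b+1$ is a cutoff, even for local and global deadlocks separately. ∎

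**With strong fairness.** Let $U$ be the set of busy states in which no dead process of $x$ stops.

If $|U|\le b-1$, list for each state of $U$ a live process for which it is recurrent. Relaying makes the sitters in $U$ live. Every other process that stops in $y$ does so in the final state of a dead process of $x$, and the claim makes it dead. So $y$ is strongly fair and deadlocked.

If $|U|=b$, the dead process is $A$, and it sees every $B$-state infinitely often. Hence no $B$-state enables any of its final exits. Take any list, cut $y$ after the last move of $A$, and complete fairly. Then $A$ is dead. ∎

## 4. Conjunctive systems

Deleting $B$-processes keeps all remaining moves legal. So does *padding*, that is, adding $B$-processes that wait in the initial state.

### Properties

Without fairness, keep $A,B_1,\dots,B_k$ and one live process, and pad to size $m$.

With fairness, keep $A,B_1,\dots,B_{k+1}$ and pad. The initial state is recurrent for $B_{k+1}$, so relaying with it makes the added processes live. ∎

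### Deadlocks

Let $c=\max(2b-2,b+1)$, and let $T$ be a late time of the deadlocked run $x$. In the fair case, if $A$ is live, choose $T$ with $A$ in its initial state. A process *blocks* an exit of another process if it occupies the forbidden state. To *freeze* a process is to omit its remaining moves. We use one observation.

> (†) If a set of processes occupies $q$ both before and after a move that is not a loop at $q$, then a member other than the mover occupies $q$. In particular, the move does not forbid $q$.

**Case 1: at time $T$, every exit of every dead process is blocked by a dead process.** This includes all finite runs.

Mark $A$ if it is dead. In each non-initial $B$-state, mark two dead processes, or all of them if there are fewer. If nothing is marked, the dead processes block nothing and so have no exits; mark one of them.

At most $c$ of the $B$-processes are marked, and every exit of a marked process is blocked by a marked process. Keep $A$ and the marked processes, pad, follow $x$ until time $T$, and complete fairly. The marked processes block one another forever. This gives a strongly fair deadlocked run.

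**Case 2: Case 1 fails, and fairness is not required.** The run is infinite. Fix a dead process $p$, and let $F$ be the set of $B$-states forbidden by its exits. Then $|F|\le b-1$. By 1-conjunctivity, from time $T$ on each state of $F$ always has an occupant other than $p$.

Suppose some step $t\ge T$ is a loop. Keep $A$, $p$, the mover, and one such occupant of each state of $F$ at time $t$. Follow $x$ until time $t$, then repeat the loop forever.

Otherwise, by (†), no move from $T$ on forbids a state of $F$. Also by (†), each state of $F$ has an occupant at time $T$ that is neither $p$ nor the mover $\ell$ of step $T$. Keep one such occupant per state, frozen at $T$. Keep $A$, $p$ and the live process $\ell$ with all their moves.

Either way we obtain an infinite run with at most $b+1$ $B$-processes in which $p$ is dead. Pad it to size $m$.

**Case 3: Case 1 fails, and $x$ is strongly fair and initializing.** Let $F$ be the set of $B$-states forbidden by exits of dead processes. Again $|F|\le b-1$, and each state of $F$ is occupied at all times from $T$ on. At time $T$, some such exit is blocked by a live process. By the choice of $T$ this is not $A$, so $F$ contains a busy state.

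At time $T$, select at most $c-1$ of the $B$-processes, and mark some dead processes, as follows.

- If all states of $F$ are busy, mark one dead process $p$, and select it unless it is $A$. Select an occupant of each state of $F$, different from $p$ if possible. This selects at most $b$ processes.
- Otherwise select one occupant of each busy state of $F$. In each other state of $F$, select and mark two occupants, or the only one; these are dead. This selects at most $2|F|-1\le2b-3$ processes.

Also mark $A$ if it is dead. Keep $A$ with all its moves, freeze the selected processes at $T$, and delete the rest. Every exit of a marked process stays blocked, by a frozen process or by $A$.

Add one process, the *runner*. From time $T$ on, it goes cyclically through the live $B$-processes of $x$. For each one, it waits until that process is in the initial state in $x$. It then makes that process's moves, at the same steps, until it has visited all that process's recurrent states and returned to the initial state. It skips loops at states of $F$.

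The moves of $A$ and the runner are legal. By (†), none of them forbids a state of $F$. Any other state seen by the mover is initial or is seen by the mover of the same step of $x$.

Every busy state is recurrent for the runner. These include the initial state and a state of $F$, so the runner is live. Pad to size $m$. Every unmarked $B$-process that stops does so in a busy state, and relaying with the runner makes it live. The marked processes are now dead and all others are live. ∎

This proves all eight cutoffs.

## 5. Tightness

Let $b\ge3$. For each entry $c$ we give a closed system in which the answers for sizes $c-1$ and $c$ differ. The first state listed is initial. Transitions with no stated guard are unconditional. Unreachable states are added to $B$ where needed.

### Disjunctive systems

The first three examples extend a common system. Template $B$ has states $1,\dots,b$ and transitions $i\to i+1$ with guard $\{i\}$. Thus a state, once occupied, stays occupied. Template $A$ has states $a,a'$ and a transition $a\to a'$ with guard $\{b\}$. Put

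$$h=\mathsf F\Big(a'\wedge\bigwedge_{j\le k}B_j\text{ in }1\Big)\ \wedge\ \mathsf F\bigwedge_{j\le k}B_j\text{ in }b .$$

In a run satisfying $h$, eventually all $B$-states are occupied and state $b$ holds at least $k+1$ processes. In each example below, the necessary number of processes also suffices, by filling the states in increasing order.

*Properties, no fairness.* Add a loop at $1$ with guard $\{1\}$. An infinite run must leave two processes in state $1$. So $\mathsf E h$ holds exactly when $n\ge2+(b-2)+(k+1)=b+k+1$.

*Properties, fairness.* Instead add a loop at $a'$, and a loop at each $i$ with guard $\{i\}$. Fairness requires two processes in every state. So $\mathsf E h$ holds exactly when $n\ge2(b-1)+(k+1)=2b+k-1$.

*Deadlocks, no fairness.* Instead add $a\to a$, $a'\to a$, and a loop at each $i$ with guard $\{i,a\}$. Since $A$ is always enabled, every deadlock is local and requires $A$ to stop in $a'$. Then all $B$-states are occupied, and some process loops forever, which needs a second process in its state. So $n\ge b+1$. Conversely, with two processes in state $1$ and one in each other state, the process in $b$ can be kept dead.

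*Deadlocks, fairness.* Use a different system. Template $B$ has states $1,\dots,b$, unconditional transitions $i\to i+1$, a loop with guard $\{i\}$ at each $i<b$, and a loop with guard $\{z\}$ at $b$. Template $A$ has a cycle $a_1,\dots,a_{b-1}$ whose transition out of $a_i$ has guard $\{i\}$. It also has a state $z$, with transitions $a_i\to z$ and $z\to z$.

Only a process in $b$ can be dead, and only if $A$ avoids $z$. Fairness then makes $A$ cycle forever, so each state $i<b$ has a permanent occupant. That occupant is always enabled, so it must loop forever, which needs a second occupant. Hence a strongly fair deadlock exists exactly when $n\ge2b-1$.

### Conjunctive systems

All these examples are 1-conjunctive and initializing.

*Properties, no fairness.* Let $A$ have no transitions, and let $B$ have $0\to0$ and $0\to1$. An infinite run in which $B_1,\dots,B_k$ all reach $1$ exists exactly when $n\ge k+1$.

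*Properties, fairness.* Let $A$ be the cycle $a\to a'\to a$. Let $B$ be the cycle $0\to1\to2\to0$, whose transitions forbid $1$, $a'$ and $2$ respectively. Put

$$h=\mathsf{FG}\Big(a\Rightarrow\bigvee_{j\le k}B_j\text{ not in }0\Big).$$

For $n=k$, move $A$ to $a'$ and then schedule $B_j,A,B_j,A,B_j$ for $j=1,\dots,k$ cyclically. This fair run satisfies $h$.

For $n=k+1$, a fair run has $B_{k+1}$ take $1\to2$ at arbitrarily late times, with $A$ in $a$. State $1$ holds at most one process, so $h$ forces some other $B_j$ to be in $2$ at such a time. The two then block each other forever, contradicting fairness.

*Deadlocks, with or without fairness.* Let $B$ have states $0,\dots,b-1$. For all $i,j\ge1$, give it a transition $0\to i$ and a transition $i\to0$ forbidding $j$. Let $A$ have one state and, for each $j\ge1$, a loop forbidding $j$.

A process can be disabled only when all nonzero states are occupied. If they stay occupied forever, then $A$ cannot move and, by (†), no process returns to $0$. So every deadlock is global. A global deadlock occurs exactly when state $0$ is empty and every other state holds at least two processes. This is reachable exactly when $n\ge2b-2$. ∎

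### Small templates

The maxima in the theorem cannot be dropped.

For a disjunctive example with $b=1$, give $A$ a loop, and give $B$ a loop guarded by its own state. There is a deadlock, which is strongly fair, only for $n=1$. So $2b-1=1$ is not a cutoff.

In the conjunctive case, $2b-2$ is not a system size when $b=1$. For $b=2$, let $A$ be the cycle $a\to a'\to a$, and let $B$ have states $0,1$ and inputs $\alpha,\beta$. Give $B$ the transition $1\to0$ on both inputs, and $0\to0$ and $0\to1$ on $\beta$. On $\alpha$, give it a loop at $0$ forbidding $1$. Only a process in $0$ with input $\alpha$ can be dead. Under strong fairness this needs two further processes taking turns in $1$, so it happens exactly when $n\ge3$.

Without fairness, add a second $\alpha$-loop at $0$, forbidding $a'$. A deadlock now requires $A$ to stay in $a'$ and state $1$ to stay occupied while the run continues forever. Again this is possible exactly when $n\ge3$. So $2b-2=2$ is not a cutoff in either case.

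## References

1. S. Außerlechner, S. Jacobs, A. Khalimov. Tight cutoffs for guarded protocols with fairness. VMCAI 2016. arXiv:1505.03273.
2. E. A. Emerson, V. Kahlon. Reducing model checking of the many to the few. CADE 2000.
3. S. Jacobs, M. Sakr. Analyzing guarded protocols: better cutoffs, more systems, more expressivity. VMCAI 2018. arXiv:1707.01369.
4. S. Jacobs, M. Sakr, M. Zimmermann. Promptness and bounded fairness in concurrent and parameterized systems. VMCAI 2020. arXiv:1911.03122.
5. A. Khalimov. *Reactive Synthesis: Branching Logics and Parameterized Systems*. PhD thesis, 2018. arXiv:1808.09430.
6. P. Eichler, S. Jacobs, C. Weil-Kennedy. Parameterized verification of systems with precise (0,1)-counter abstraction. arXiv:2408.05954.
7. J. Esparza, M. Raskin, C. Weil-Kennedy. Parameterized analysis of immediate observation Petri nets. Petri Nets 2019. arXiv:1902.03025.
8. D. Gale, L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69 (1962), 9–15.
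9. J. Kleinberg, É. Tardos. *Algorithm Design*. Addison-Wesley, 2005. Exercises to Chapter 1.
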